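\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\title{Thermodynamic equivalence of trapped Bose and Fermi gases with pair interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study trapped attractive fermions and repulsive bosons with a Kac pair potential, starting from the many-body Schr\"odinger operator. For a harmonic trap we find all cases in which the two gases have the same limiting free energy. There are exactly two. The first is $d=1$ with a range much longer than the cloud, where the relation $a_F+a_B=\hbar$ of My\'sliwy and Napi\'orkowski is recovered. The second is $d=2$ with a range much shorter than the cloud and $a_F+a_B=2\pi\hbar^2/m$. In this case the equivalence holds for general traps and extends to the density profiles. It includes the endpoint $a_F=2\pi\hbar^2/m$, which we prove to be the last stable coupling. There the fermions acquire the thermodynamics of the ideal Bose gas and undergo a condensation transition: in a harmonic trap a fraction $1-(T/T_c)^2$ of them collects at the centre, with $k_BT_c=\hbar\omega\sqrt{6N}/\pi$.
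\end{abstract}

\section{Introduction}

The Pauli principle acts on the thermodynamics of a gas much like a repulsion. In some soluble models an attraction cancels this effect so precisely that fermions and bosons have the same free energy. The interaction in these models is postulated to depend only on the total particle number. We ask whether the cancellation survives when trapped particles interact through a potential that depends on their distance.

\subsection{The imperfect gases and their equivalence}

Two-dimensional ideal Bose and Fermi gases have equal heat capacities \cite{May}. So do the one-dimensional harmonically trapped ones \cite{SS}. Napi\'orkowski and Piasecki \cite{NP} added the energy $aN^2/2V$ to the uniform planar gas. They found that fermions with $a=-a_F$ are equivalent to bosons with $a=a_B$ when
\begin{equation}\label{rel}
a_F+a_B=a_0:=2\pi\hbar^2/m .
\end{equation}
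My\'sliwy and Napi\'orkowski \cite{MN} treated the harmonic trap with the energy $a\omega^dN^2/2$, studied for bosons in \cite{TZ}. Their main result is the equivalence in $d=1$ for $a_F+a_B=\hbar$. In their model attractive fermions are unstable for $d>1$. They support the model by a formal Kac scaling with a range proportional to the size of the cloud.

Within the Thomas--Fermi and mean-field approximations, trapped planar gases with short-range repulsion are known to obey exclusion statistics \cite{BMS,HLV}, and \eqref{rel} is what these approximations suggest. Rigorous Kac limits go back to \cite{LP,L66}; for bosons in a weak field see \cite{dSZ}. For trapped fermions, the semiclassical limit is derived in \cite{FLS} and, at positive temperature, in \cite{LMT}. The latter also covers repulsion of a range shorter than the cloud.

Attraction of such a range is harder to control. The closest result is that of Gamet \cite{Gamet}. In $d=2$ it concerns the ground state, for couplings strictly below the Thomas--Fermi threshold and a ratio $N^{\alpha}$ of cloud size to range with $\alpha<1/6$. Unlike us, he does not require a potential of positive type.

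\subsection{Outline}

Subsec.~2.1 defines the model. Subsec.~2.2 gives our main tool, a bound on the fermionic partition function that loses nothing in the leading constant. In Subsec.~2.3 we show that planar fermions are stable if and only if $a_F\le a_0$. Subsec.~2.4 derives the free energy at every positive temperature, up to and including $a_F=a_0$, for all ranges between the interparticle distance and the size of the cloud. Subsec.~2.5 gives the density and the condensation transition. Subsec.~2.6 contains the necessary and sufficient conditions for equivalence, with the result of \cite{MN} as one of two cases. Sec.~3 is a summary, and the Appendix compares the Kac potential with a cell interaction.

\section{Gases with pair interactions in a trap}

\subsection{Adaptation of the Kac scaling to traps}

We set $\hbar=2m=k_B=1$ and $\beta=1/T$, so that $a_0=4\pi$. The index $\zeta=+$ denotes spinless bosons with $a_+=a_B\ge0$, and $\zeta=-$ denotes spinless fermions with $a_-=a_F>0$. The Hamiltonian is
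\begin{equation}\label{H}
H_N^\zeta=\sum_{i=1}^N\big(-\Delta_i+W(\omega x_i)\big)
+\zeta a_\zeta\max(\gamma,\omega)^d\sum_{i<j}\phi\big(\gamma(x_i-x_j)\big).
\end{equation}
The trap $W$ is continuous, $W(0)=0$, $W>0$ elsewhere, and $W$ grows at least like a positive power at infinity. The harmonic trap of frequency $\omega$ is $W(y)=|y|^2/4$. The function $\phi$ is even and continuous, with
\begin{equation}\label{phi}
\int\phi=1,\qquad 0\le\phi(x)\le C(1+|x|)^{-d-3},\qquad
0\le\hat\phi(k)\le C(1+|k|)^{-\sigma}
\end{equation}
for some $\sigma>d$, where $\hat\phi(k)=\int e^{-ikx}\phi(x)\,dx$. After normalization, Gaussians and the function $e^{-|x|}$ used in \cite{MN} qualify. The letters $c,C$ denote positive constants that may change from line to line.

We write $F_N^\zeta=-T\log\Tr e^{-\beta H_N^\zeta}$ and $\Xi^\zeta=\sum_Ne^{\beta(\mu N-F_N^\zeta)}$. The thermodynamic limit is
\begin{equation}\label{lim}
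\omega\to0,\qquad\gamma\to0,\qquad \gamma/\omega\to\kappa\in[0,\infty],\qquad N\omega^d\to\rho\in(0,\infty).
\end{equation}
Thus $\kappa$ is the size $1/\omega$ of the cloud divided by the range $1/\gamma$. The amplitude in \eqref{H} keeps the interaction energy of order $N$ for every $\kappa$. For $\gamma\ge\omega$ it is the usual Kac amplitude, and for $\gamma\le\omega$ it is that of \cite{MN}. We call the gases \emph{equivalent} if $\omega^d(F_N^--F_N^+)\to0$ for all $T>0$ and $\rho>0$.

In Subsecs.~2.2--2.5 we take $d=2$ and $\gamma\ge\omega$, and put $\phi_\gamma(x)=\gamma^2\phi(\gamma x)$. The free energy densities of the uniform ideal gases are
\begin{equation}\label{f}
f_+(n)=T\int_0^n\log(1-e^{-\beta a_0t})\,dt,\qquad f_-(n)=f_+(n)+\tfrac12a_0n^2 .
\end{equation}
The function $f_+$ is bounded, decreasing and strictly convex. For $b\ge0$ define
\begin{equation}\label{P}
P_b(\mu)=\sup_{n\ge0}\big[\mu n-f_+(n)-\tfrac12bn^2\big].
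\end{equation}
Then $P_0$ and $P_{a_0}$ are the ideal Bose and Fermi pressures. Call $\mu$ \emph{admissible} if $b>0$, or if $b=0$ and $\mu<0$. For admissible $\mu$ the maximizer $n_b(\mu)=P_b'(\mu)$ is the solution of
\begin{equation}\label{n}
\mu=T\log(1-e^{-\beta a_0n})+bn .
\end{equation}
It is continuous and strictly increasing in $\mu$, and $n_b(\mu)\le Ce^{\beta\mu}$ for $\mu\le-1$. For $\mu\le0$,
\begin{equation}\label{Pbound}
0\le P_b(\mu)\le P_0(\mu)=\frac{T^2}{a_0}\sum_{j\ge1}\frac{e^{j\beta\mu}}{j^2}\le\frac{\pi^2T^2}{6a_0}e^{\beta\mu}.
\end{equation}

\subsection{Solution method}

A standard treatment of attractive fermions uses boxes with Neumann conditions and a Gaussian linearization of the interaction \cite{HT}. The Neumann kinetic energy of $k$ particles in a unit square falls short of $a_0k^2/2$ by a term of order $k^{3/2}$. At $a_F=a_0$ the attraction cancels the $k^2$ term, and nothing is left to absorb this loss. We therefore use smooth cells, and linearize by a partition of unity in their occupation numbers. All errors in the energy are then linear in $N$.

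We need an inequality of Berezin--Lieb type \cite{Ber,L73}.

\begin{lemma}\label{BL}
Let $H$ be bounded below with compact resolvent. Let $K_q$ be countably many bounded self-adjoint operators with $\sum_qK_q^2=1$. Let $H_q\ge-c_q$ be self-adjoint, with $c_q\ge0$ and $\sum_qc_qK_q^2$ bounded. If $H\ge\sum_qK_qH_qK_q$ as forms, then for every convex, nonincreasing $G\ge0$,
\[
\Tr G(H)\le\sum_q\Tr K_qG(H_q)K_q .
\]
\end{lemma}

\begin{proof}
Let $\psi$ be a normalized eigenvector of $H$ with eigenvalue $E$. The sum over $q$ of the spectral measures of $H_q$ in the vectors $K_q\psi$ is a probability measure. Its mean exists and is at most $E$. By Jensen's inequality, $G(E)\le\sum_q\langle K_q\psi,G(H_q)K_q\psi\rangle$. Now sum over an eigenbasis.
\end{proof}

Write $W_\eta(y)=\min_{|y'-y|\le\eta}W(y')$.

\begin{proposition}\label{key}
Let $0<a_F\le a_0$ and $b=a_0-a_F$. Let $0<\delta<1$ and $\mu\in\mathbb R$, with $\mu+\delta\le0$ if $b=0$. There is a constant $C$, depending only on $\phi$, such that for all $N$ and $T$, with $\eta=C\omega/\gamma$,
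\begin{equation}\label{main}
\begin{split}
\omega^2F_N^-\ge{}&(\mu-C\gamma^2)N\omega^2-\int P_b\big(\mu+\delta-(1-\delta)W_\eta\big)\,dy\\
&+C\gamma^2T\int\log\big(1-e^{-\beta\delta(1+W_\eta)}\big)\,dy .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Put $a=a_F$. Fix $0\le\chi\in C_c^\infty(\mathbb R^2)$ with $\sum_{z\in\mathbb Z^2}\chi(x-z)^2=1$. Then $\theta=\chi^2$ has integral one. For a length $\ell>0$ and a shift $s\in[0,1]^2$ set
\[
\chi_z(x)=\chi(x/\ell-z-s),\qquad\theta_z=\chi_z^2,\qquad A_z=\sum_i\theta_z(x_i).
\]
We have $\sum_zA_z=N$, $\int\theta_z=\ell^2$, and $\sum_z|\nabla\chi_z|^2\le D\ell^{-2}$ for a constant $D$. We first treat the cell Hamiltonian
\[
H^{\ell,s}=\sum_i\big(-\Delta_i+W(\omega x_i)\big)-\frac a{2\ell^2}\sum_zA_z^2 .
\]

\emph{Partition of unity.} For each finitely supported family $q=(q_z)$ of nonnegative integers, let
\[
K_q=e^{-N/2}\prod_z\big(A_z^{q_z}/q_z!\big)^{1/2}.
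\]
This is a symmetric function of the positions. It is Lipschitz, because $\sqrt{A_z}$ is the Euclidean norm of $(\chi_z(x_i))_i$. At fixed positions, the weights $K_q^2$ make the $q_z$ independent Poisson variables with means $A_z$. Hence
\begin{equation}\label{poisson}
\sum_qK_q^2=1,\qquad\sum_qK_q^2\,q_z=A_z,\qquad\sum_qK_q^2\,(q_z^2-2q_zA_z)=A_z-A_z^2 .
\end{equation}
Almost everywhere, $\nabla K_q=K_q\sum_{z:A_z>0}(q_z-A_z)\nabla A_z/(2A_z)$. Using independence and then $\theta_z(x_i)\le A_z$, we get
\begin{equation}\label{fisher}
\sum_q|\nabla K_q|^2=\sum_{z:A_z>0}\frac{|\nabla A_z|^2}{4A_z}\le\sum_{z,i}|\nabla\chi_z(x_i)|^2\le\frac{DN}{\ell^2}.
\end{equation}

\emph{Linearization.} Let $W_z$ be the minimum of $W(\omega x)$ on the support of $\theta_z$, so that $\sum_iW(\omega x_i)\ge\sum_zW_zA_z$. Define
\[
\tau_z=\delta(1+W_z),\qquad\mu_z=\mu-W_z+\tau_z,\qquad u_z=\mu_z+aq_z/\ell^2,
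\]
\[
h_q=-\Delta+\frac D{\ell^2}-\sum_zu_z\theta_z,\qquad
H_q=\sum_ih_q(i)+\sum_z\Big(\frac{aq_z^2}{2\ell^2}+\tau_zq_z\Big).
\]
The $\tau_z$ will make the sum over $q$ converge. By \eqref{poisson},
\[
\sum_qK_q^2\Big(-u_zA_z+\frac{aq_z^2}{2\ell^2}+\tau_zq_z\Big)=(W_z-\mu)A_z+\frac a{2\ell^2}(A_z-A_z^2).
\]
Combine this with \eqref{fisher} and the IMS formula $\sum_qK_q(-\Delta)K_q=-\Delta+\sum_q|\nabla K_q|^2$ on $\mathbb R^{2N}$ \cite{CFKS}. The result is
\begin{equation}\label{lin}
H^{\ell,s}-\mu N+\frac{C_1N}{\ell^2}\ge\sum_qK_qH_qK_q,\qquad C_1=2D+\frac{a_0}2 .
\end{equation}
Lemma~\ref{BL} applies to \eqref{lin}, since $H_q\ge-N(|\mu|+1+a\ell^{-2}\sum_zq_z)$ and $\sum_qK_q^2\sum_zq_z=N$. As $K_q^2\le1$,
\begin{equation}\label{HS}
\Tr e^{-\beta(H^{\ell,s}-\mu N+C_1N/\ell^2)}\le\sum_q\Tr e^{-\beta H_q}.
\end{equation}
This inequality takes the place of the Hubbard--Stratonovich identity.

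\emph{The one-body problem.} Since $u_z\to-\infty$ as $|z|\to\infty$, the operator $h_q$ has compact resolvent. The IMS formula gives $h_q\ge\sum_z\chi_z(-\Delta-u_z)\chi_z$. Lemma~\ref{BL} with $G(e)=\log(1+e^{-\beta e})$ then yields
\[
\Tr\log(1+e^{-\beta h_q})\le\sum_z\int\theta_z\,dx\int\frac{dk}{(2\pi)^2}\,G(k^2-u_z)=\beta\ell^2\sum_zP_{a_0}(u_z).
\]
The exponential of the left side is a grand partition function. It therefore bounds the $N$-fermion trace of $e^{-\beta\sum_ih_q(i)}$. Next, $anx-ax^2/2\le an^2/2$ and \eqref{P} imply
\[
P_{a_0}(\mu_z+ax)-\tfrac12ax^2\le P_b(\mu_z)\qquad\text{for all }x .
\]
Taking $x=q_z/\ell^2$, we obtain $\Tr e^{-\beta H_q}\le\prod_z\exp[\beta\ell^2P_b(\mu_z)-\beta\tau_zq_z]$. The sum in \eqref{HS} is now bounded by a product of geometric series, so
\begin{equation}\label{cell}
-T\log\Tr e^{-\beta H^{\ell,s}}\ge\Big(\mu-\frac{C_1}{\ell^2}\Big)N-\ell^2\sum_zP_b(\mu_z)+T\sum_z\log(1-e^{-\beta\tau_z}).
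\end{equation}

\emph{Return to the pair potential.} The Appendix constructs a probability measure $\lambda$ on an interval $(0,r_0]$, depending only on $\phi$ and $\chi$, with $\int r^{-2}d\lambda<\infty$ and
\begin{equation}\label{mix}
\sum_{i,j}\phi_\gamma(x_i-x_j)\le\int d\lambda(r)\int_{[0,1]^2}ds\;\ell^{-2}\sum_zA_z^2,\qquad\ell=r/\gamma .
\end{equation}
Thus $H_N^-$ is at least the average of the $H^{\ell,s}$. By the Gibbs variational principle, $F_N^-$ is at least the average of the right side of \eqref{cell}.

Let $\eta\ge r_0\,\mathrm{diam}(\mathrm{supp}\,\theta)\,\omega/\gamma$. Then $W_z\ge W_\eta(\omega x)$ on the support of $\theta_z$. For every nonincreasing $g\ge0$ it follows that
\[
\ell^2\sum_zg(W_z)=\sum_z\int\theta_z(x)\,g(W_z)\,dx\le\omega^{-2}\int g(W_\eta)\,dy .
\]
Apply this to both sums in \eqref{cell}, and use $\int\ell^{-2}d\lambda\le C\gamma^2$. This gives \eqref{main}.
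\end{proof}

\subsection{Existence of thermodynamics of attractive fermions}

A compact droplet gives the complementary upper bound. It will also serve as the condensate.

\begin{lemma}\label{drop}
For all $N\ge1$ and $R\ge1/\gamma$ there is an $N$-fermion state, supported in the disc $|x|\le2R$, whose kinetic and interaction energies together are at most
\begin{equation}\label{dropE}
c_0(a_0-a_F)\frac{N^2}{R^2}+\frac{CN^2}{\gamma^2R^4}+C\gamma^2N .
\end{equation}
Here $c_0>0$ and $C$ are independent of $N$, $R$ and $\gamma$.
\end{lemma}

\begin{proof}
Take smooth, radial, nonnegative functions $w$ and $g_1$ supported in the unit disc, with $\int w=\int g_1^2=1$. Put $n(x)=NR^{-2}w(x/R)$, $g(x)=\gamma g_1(\gamma x)$ and $g_{y,k}(x)=e^{ikx}g(x-y)$. The operator
\[
\mathcal D=\iint_{k^2\le a_0n(y)}|g_{y,k}\rangle\langle g_{y,k}|\,\frac{dy\,dk}{(2\pi)^2}
\]
satisfies $0\le\mathcal D\le1$ and $\Tr\mathcal D=N$. Every such operator is the one-body density matrix of a mixed $N$-fermion state \cite{L81}. The density of this state is $n*g^2$, and its kinetic energy is $\frac{a_0}2\int n^2+N\int|\nabla g|^2$.

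Since $\hat\phi\ge0$ and variances are nonnegative,
\[
\Big\langle\sum_{i,j}\phi_\gamma(x_i-x_j)\Big\rangle\ge\int\hat\phi(k/\gamma)\,\big|\widehat{g_1^2}(k/\gamma)\big|^2|\hat n(k)|^2\frac{dk}{(2\pi)^2}\ge\int n^2-\frac C{\gamma^2}\int|\nabla n|^2 .
\]
The last step holds because $\phi*g_1^2*g_1^2$ is an even probability density with finite second moment. The terms $i=j$ amount to $N\gamma^2\phi(0)$. This proves \eqref{dropE} with $c_0=\frac12\int w^2$.
\end{proof}

\begin{theorem}\label{stab}
Let $d=2$ and $\gamma\ge\omega$.
\begin{enumerate}
\item[(i)] If $a_F\le a_0$, then $H_N^-\ge-C\gamma^2N$ for all $N$, even without the trap. The function $\Xi^-$ is finite for all $\mu$ if $a_F<a_0$, and for $\mu<-C\gamma^2$ if $a_F=a_0$.
\item[(ii)] If $a_F>a_0$, then $\Xi^-=\infty$ for all $T,\mu,\gamma,\omega$. In the limit \eqref{lim} with $\kappa=\infty$, one has $\omega^2F_N^-\to-\infty$.
\end{enumerate}
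\end{theorem}

\begin{proof}
(i) The ground state energy is at least $F_N^-$. Put $\mu=-\delta$ in \eqref{main} and let $T\to0$. The last two terms vanish, the first of them by \eqref{Pbound}. Then let $\delta\to0$. Letting $\omega\to0$ on compactly supported wave functions removes the trap. For the claim on $\Xi^-$, apply \eqref{main} at a chemical potential slightly above $\mu+C\gamma^2$ and sum over $N$.

(ii) For a fixed large $R$, the total coefficient of $N^2$ in \eqref{dropE} is negative. Hence $F_N^-\le-cN^2+CN$, and $\Xi^-$ diverges. The choice $R=\epsilon/\omega$ gives
\[
\limsup\omega^2F_N^-\le-c_0(a_F-a_0)\rho^2\epsilon^{-2}+\rho\max_{|y|\le2\epsilon}W,
\]
and $\epsilon>0$ is arbitrary.
\end{proof}

\subsection{Thermodynamic quantities of the trapped planar gases}

Define
\[
\Pi_b(\mu)=\int P_b(\mu-W)\,dy,\qquad
\mathcal F_b(T,\rho)=\sup_{\mu\ \mathrm{admissible}}\big[\mu\rho-\Pi_b(\mu)\big],
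\]
and the critical density
\begin{equation}\label{rhoc}
\rho_c(T)=-\frac T{a_0}\int\log(1-e^{-\beta W})\,dy\in(0,\infty].
\end{equation}
If $b>0$ or $\rho<\rho_c$, let $\mu_*$ be the unique solution of $\int n_b(\mu_*-W)\,dy=\rho$, and put $\rho_0=0$. Otherwise put $\mu_*=0$ and $\rho_0=\rho-\rho_c$. In both cases $n_*=n_b(\mu_*-W)$ has mass $\rho-\rho_0$, and $\mu_*\rho_0=0$. Therefore
\begin{equation}\label{Fb}
\mathcal F_b=\mu_*\rho-\Pi_b(\mu_*)=\int\big[f_+(n_*)+\tfrac12bn_*^2+Wn_*\big]dy .
\end{equation}

\begin{theorem}\label{free}
Let $d=2$ and $\kappa=\infty$. Consider bosons with $b=a_B\ge0$, or fermions with $b=a_0-a_F\ge0$. In either case, for all $T,\rho>0$ and all admissible $\mu$,
\[
\omega^2F_N^\zeta\to\mathcal F_b(T,\rho),\qquad\omega^2T\log\Xi^\zeta\to\Pi_b(\mu).
\]
\end{theorem}

\begin{proof}
\emph{Lower bound for fermions.} In \eqref{main} we have $\gamma\to0$ and $\eta\to0$. Take this limit and then $\delta\to0$, using dominated convergence. This gives $\liminf\omega^2F_N^-\ge\mu\rho-\Pi_b(\mu)$ for every admissible $\mu$.

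\emph{Lower bound for bosons.} This part is standard. For admissible $\mu$, the function $n=n_b(\mu-W)$ is bounded, integrable and uniformly continuous. Put $\bar n(x)=n(\omega x)$. From $0\le\hat\phi\le1$,
\[
\sum_{i<j}\phi_\gamma(x_i-x_j)\ge\sum_i(\phi_\gamma*\bar n)(x_i)-\frac1{2\omega^2}\int n^2-\frac12N\gamma^2\phi(0).
\]
Since $\omega/\gamma\to0$, the difference $\phi_\gamma*\bar n-\bar n$ tends to zero uniformly. Hence
\[
H_N^+\ge\sum_i\big(-\Delta_i+U(\omega x_i)\big)+(\mu-o(1))N-\frac b{2\omega^2}\int n^2,\qquad U=W+bn-\mu .
\]
By \eqref{n}, $U=-f_+'(n)\ge c>0$. The Golden--Thompson inequality gives
\[
\Tr e^{-j\beta(-\Delta+U(\omega\,\cdot))}\le\frac1{a_0j\beta\omega^2}\int e^{-j\beta U}dy .
\]
Multiply by $1/j$ and sum over $j\ge1$. This bounds the logarithm of the ideal grand partition function in the potential $U$ by $\beta\omega^{-2}\int P_0(-U)$. Since $P_0(-U)+bn^2/2=P_b(\mu-W)$, we obtain
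\begin{equation}\label{boselow}
\omega^2F_N^+\ge(\mu-o(1))N\omega^2-\Pi_b(\mu),
\end{equation}
with $o(1)$ independent of $N$.

\emph{Upper bound: the thermal cloud.} We use the box construction of \cite{LP}. Restrict $n_*$ to the annulus $1/J\le|y|\le J$, multiply it by a constant so that its mass is again $\rho-\rho_0$, and call the result $n$. On the annulus, $n$ is continuous and positive. By dominated convergence, the integral in \eqref{Fb} evaluated at $n$ tends to $\mathcal F_b$ as $J\to\infty$.

Let $N_1=\lfloor N(1-\rho_0/\rho)\rfloor$. Tile the plane with squares $Q$ of fixed side $\ell$ and centres $x_Q$. Multiply the numbers $\ell^2n(\omega x_Q)$ by a common factor $1+o(1)$ so that their sum is $N_1$. Round them up or down to integers $N_Q$ with the same sum. For small $\omega$ we then have $|N_Q-\ell^2n(\omega x_Q)|\le2$.

In each occupied square take the canonical ideal gas of $N_Q$ particles with Dirichlet conditions, and form the symmetrized or antisymmetrized product. Kinetic energies and entropies add. The free energy per area of $k$ ideal particles in such a square tends to $f_\zeta(t)$ when $\ell\to\infty$ and $k/\ell^2\to t>0$ \cite[Sec.~3.5]{Ruelle}. The convergence is therefore uniform on the range of $n$ over the annulus.

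For every configuration in the support of this state, $\sum_j\phi_\gamma(x-x_j)$ is, up to $O(\ell^{-2})$, a Riemann sum of mesh $\gamma\ell\to0$ for
\[
\int\phi(t)\,n(\omega x-\omega t/\gamma)\,dt .
\]
By \eqref{phi} it is uniformly bounded. It equals $n(\omega x)+O(\ell^{-2})+o(1)$ whenever $\omega x$ stays a fixed distance from the boundary of the annulus. Thus $\omega^2$ times the interaction energy is $\frac12\zeta a_\zeta\int n^2+O(\ell^{-2})+o(1)$. Similarly, the trap contributes $\int Wn+O(\ell^{-2})+o(1)$.

Taking the limit \eqref{lim} and then $\ell\to\infty$, we find that $\omega^2$ times the free energy of the cloud tends to
\[
\int\big[f_\zeta(n)+\tfrac12\zeta a_\zeta n^2+Wn\big]dy=\int\big[f_+(n)+\tfrac12bn^2+Wn\big]dy .
\]
If $\rho_0=0$, the Gibbs variational principle and $J\to\infty$ complete the upper bound.

\emph{Upper bound: the condensate.} If $\rho_0>0$, then $b=0$. Place the remaining $N-N_1$ particles in the disc $|x|\le2\epsilon/\omega$, where $2\epsilon<1/J$. For small $\omega$ this disc is disjoint from the occupied squares.

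The bosons are now ideal. We put the remaining ones into a single orbital of width $\epsilon/\omega$, at a kinetic cost $O(\omega^2/\epsilon^2)$ each. For the fermions we use Lemma~\ref{drop} with $R=\epsilon/\omega$ and $a_F=a_0$. The cost per particle is at most
\[
C\rho\,\epsilon^{-4}(\omega/\gamma)^2+C\gamma^2\to0,
\]
and the interaction with the cloud is nonpositive. The added entropy is nonnegative. In both cases the bound on $\limsup\omega^2F_N^\zeta$ grows by at most $\rho_0\max_{|y|\le2\epsilon}W$. Let $\epsilon\to0$ and then $J\to\infty$.

\emph{The grand ensemble.} The bounds \eqref{main} and \eqref{boselow} hold for all $N$. Apply them at an admissible $\mu'>\mu$, sum the geometric series in $N$, and let $\mu'\downarrow\mu$. This gives $\limsup\omega^2T\log\Xi^\zeta\le\Pi_b(\mu)$. For the reverse bound keep a single term with $N\omega^2\to\int n_b(\mu-W)\,dy$, and use \eqref{Fb}.
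\end{proof}

\subsection{Condensation of trapped attractive fermions in $d=2$}

Define the rescaled density $\nu_N$ of the canonical Gibbs state by $\int h\,d\nu_N=\omega^2\langle\sum_ih(\omega x_i)\rangle$.

\begin{theorem}\label{dens}
Under the assumptions of Theorem~\ref{free}, for either statistics and every bounded continuous $h$,
\begin{equation}\label{nu}
\int h\,d\nu_N\to\int h\,n_*\,dy+\rho_0\,h(0).
\end{equation}
\end{theorem}

\begin{proof}
First let $h$ vanish near the origin. For small $t>0$ we have $W+th\ge W/2$, so Theorem~\ref{free} applies to the trap $W+th$. The variational principle gives
\[
t\int h\,d\nu_N\ge\omega^2F_N^\zeta[W+th]-\omega^2F_N^\zeta[W].
\]
Test the supremum defining $\mathcal F_b[W+th]$ at $\mu_*$. If $b=\mu_*=0$, this is allowed by monotone convergence. We obtain
\[
\liminf\int h\,d\nu_N\ge\frac1t\int\big[P_b(\mu_*-W)-P_b(\mu_*-W-th)\big]dy .
\]
The difference quotient is dominated by the integrable function $|h|\,n_b(\mu_*-W/2)$. So the right side tends to $\int hn_*$ as $t\to0$. The same argument for $-h$ proves \eqref{nu} for such $h$.

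The total mass of $\nu_N$ tends to $\rho$, which extends \eqref{nu} to functions that are constant near the origin. These are uniformly dense in the bounded continuous functions.
\end{proof}

For the harmonic trap, \eqref{rhoc} gives $\rho_c=\pi^2T^2/6$. At $a_F=a_0$ the fermions therefore have, in the original units,
\begin{equation}\label{frac}
\frac{\rho_0}\rho=\max\Big\{0,\,1-\frac{T^2}{T_c^2}\Big\},\qquad k_BT_c=\frac{\sqrt{6N}}\pi\,\hbar\omega .
\end{equation}
Below $T_c$ the chemical potential stays at zero and the thermal cloud is saturated. All further particles collect in a region of size $o(1/\omega)$.

Formula \eqref{frac} is the familiar law of the trapped ideal Bose gas. For fermions it describes a concentration in space, since no orbital can hold more than one particle. For $a_F<a_0$ there is no such concentration. The transition is also absent from the uniform planar model of \cite{NP}, whose bosonic partner does not condense.

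\subsection{Thermodynamic equivalence of attractive fermions and repulsive bosons}

\begin{theorem}\label{class}
Let $W(y)=|y|^2/4$, $d\ge1$, $\kappa\in[0,\infty]$, $a_F>0$ and $a_B\ge0$. The two gases are equivalent if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $d=1$, $\kappa=0$ and $(a_F+a_B)\phi(0)=1$;
\item[(ii)] $d=2$, $\kappa=\infty$ and $a_F+a_B=a_0$.
\end{enumerate}
For $d=2$ and $\kappa=\infty$, the same criterion holds for every trap of Subsec.~2.1.
\end{theorem}

\begin{proof}
We consider five cases.

\emph{Case $d=2$, $\kappa=\infty$.} If $a_F>a_0$, Theorems~\ref{stab} and \ref{free} exclude equivalence. Otherwise the limiting free energies are $\mathcal F_{a_0-a_F}$ and $\mathcal F_{a_B}$. It remains to show that $\mathcal F_b$ is strictly increasing in $b$. Let $b<b'$, and let $n'$ be the profile for $b'$, which has mass $\rho$. By \eqref{P} and \eqref{Fb},
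\[
\mathcal F_b\le\int\big[f_+(n')+\tfrac12bn'^2+Wn'\big]dy<\mathcal F_{b'} .
\]

\emph{Case $d=1$, $\kappa=0$.} The ideal gases with level spacing $\omega$ have the known free energies \cite{SS}
\begin{equation}\label{ideal}
F^\zeta_{N,\mathrm{id}}=\frac{N\omega}2+T\sum_{k=1}^N\log(1-e^{-\beta\omega k})+\frac{1-\zeta}2\,\frac{\omega N(N-1)}2 .
\end{equation}
For every $\epsilon>0$ we have $|\phi(x)-\phi(0)|\le\epsilon+C_\epsilon x^2$. Also $\sum_{i<j}(x_i-x_j)^2\le N\sum_ix_i^2$. So the interaction differs from $\zeta a_\zeta\phi(0)\omega N(N-1)/2$ by at most
\[
a_\zeta\epsilon\,\omega N^2/2+a_\zeta C_\epsilon\,N\omega\,\gamma^2\sum_ix_i^2 .
\]
Since $\gamma=o(\omega)$, the last term only changes the trap frequency by a factor $1+o(1)$. Using \eqref{ideal} and letting $\epsilon\to0$, we get
\[
\omega F_N^\zeta\to T\int_0^\rho\log(1-e^{-\beta t})\,dt+\Big(\frac{1-\zeta}2+\zeta a_\zeta\phi(0)\Big)\frac{\rho^2}2 .
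\]
The two limits agree exactly under condition (i).

\emph{Case $d=1$, $0<\kappa\le\infty$.} The amplitude is now at most $C\gamma$. Divide the line into intervals of length $1/\gamma$, containing $N_z$ particles. By \eqref{phi}, the attraction is at least $-C\gamma\sum_zN_z^2$. Neumann bracketing bounds the fermionic kinetic energy below by $\frac{\pi^2}3\gamma^2\sum_z\max(N_z-1,0)^3$. For $\gamma\le1$, half of this bound plus the attraction is at least $-CN$.

The other half of the kinetic energy and the trap form an oscillator with spacing $\omega/\sqrt2$. Thus \eqref{ideal} gives
\[
\liminf\omega F_N^-\ge\frac{\rho^2}{2\sqrt2}-C\rho-CT^2 .
\]
For the bosons, put all particles into one smooth orbital of width $R/\omega$. This gives $\limsup\omega F_N^+\le C(\rho R^2+\rho^2/R)$, which is $2C\rho^{5/3}$ for $R=\rho^{1/3}$. The two bounds exclude equivalence at large $\rho$.

\emph{Case $d\ge2$, $\kappa<\infty$.} The interaction is at most $C\omega^dN^2$ in absolute value. Testing with the ideal ground state gives $\limsup\omega^dF_N^+\le C\rho^2$. Comparison with the ideal grand ensemble gives, for every $\mu$,
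\[
\liminf\omega^dF_N^-\ge\mu\rho-T\int_0^\infty\frac{t^{d-1}}{(d-1)!}\log(1+e^{\beta(\mu-t)})\,dt-C\rho^2 .
\]
Choose $\mu=(d!\,\rho)^{1/d}$. As $T\to0$, the right side tends to $\frac d{d+1}(d!)^{1/d}\rho^{1+1/d}-C\rho^2$. Since $1+1/d<2$, equivalence fails for small $\rho$ and sufficiently small $T$.

\emph{Case $d\ge3$, $\kappa=\infty$.} Fill the lowest $N$ Dirichlet levels of a centred cube of side $R/\omega$. Divide it into at most $C(\gamma R/\omega)^d$ cells, so small that $\phi(\gamma(x-x'))\ge\phi(0)/2$ within each cell. By the Cauchy--Schwarz inequality, $\gamma^d\sum_{i,j}\phi(\gamma(x_i-x_j))\ge cN^2(\omega/R)^d$. Hence
\[
\limsup\omega^dF_N^-\le C\rho^{1+2/d}R^{-2}+C\rho R^2-c\rho^2R^{-d},
\]
which tends to $-\infty$ as $R\to0$. On the other hand, $\omega^dF_N^+$ is at least its ideal value, which stays bounded below.
\end{proof}

Condition (i) is the relation $a_F+a_B=\hbar$ of \cite{MN}, with the effective couplings $a_\zeta\phi(0)$. The proof derives the free energy of their one-dimensional model from a pair potential. It requires $\gamma/\omega\to0$: when $\gamma/\omega$ is a fixed positive number, as in the Appendix of \cite{MN}, no choice of couplings gives equivalence. The expansion made there holds for fixed oscillator quantum numbers, whereas the occupied orbitals extend over the length $1/\omega$.

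\section{Summary}

For Kac potentials in a harmonic trap, attractive fermions and repulsive bosons are equivalent in exactly two situations. One is the one-dimensional case found in \cite{MN}. The other is two-dimensional, where the model of \cite{MN} has no stable attractive Fermi gas. There the equivalence covers the free energy, the grand potential and the density, in traps of general shape. It extends to the last stable coupling, at which the fermions reproduce the condensation law of the ideal Bose gas.

The stability theorem holds at every finite range. The equivalence and the transition are statements about the limit \eqref{lim}, for potentials satisfying \eqref{phi}. We do not claim a sharp transition at fixed $\gamma$, and we have not determined the shape of the central droplet.

\section{Appendix}

We prove \eqref{mix}. Averages over cell sizes and positions are familiar from Fefferman and de la Llave \cite{FdL}, and have recently been used for planar fermions by Schulz \cite{Schulz}. Here the average must have exactly the same integral as $\phi$.

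Recall that $\sigma>2$, and set
\[
M(p)=\sigma\int_0^1|\hat\theta(tp)|^2\,t^{\sigma-1}dt .
\]
Since $\theta$ is a compactly supported probability density, $|\hat\theta(p)|^2\ge1-cp^2$ for some $c>0$. Define $p_0>0$ by $cp_0^2=1/2$. For $|p|\le p_0$ we have $M(p)\ge1-cp^2\ge(1+2cp^2)^{-1}$. For $|p|\ge p_0$, restricting the integral to $t\le p_0/|p|$ gives $M(p)\ge\frac12(p_0/|p|)^\sigma$. So, for a sufficiently large $c_1$,
\[
M(p)\ge(1+c_1p^2)^{-\sigma/2}\qquad\text{for all }p .
\]

Since $\phi$ is an even probability density, $\hat\phi(k)<1$ for $k\ne0$, and $1-\hat\phi(k)\ge c'k^2$ near zero. Together with the decay in \eqref{phi}, this shows that $(\hat\phi(k)^{-2/\sigma}-1)/k^2$ is bounded below by some $c_2>0$. With $r_0=(c_2/c_1)^{1/2}$ we conclude that
\begin{equation}\label{dom}
\hat\phi(k)\le(1+c_2k^2)^{-\sigma/2}\le M(r_0k)=\int|\hat\theta(rk)|^2\,d\lambda(r).
\end{equation}
Here $d\lambda=\sigma r_0^{-\sigma}r^{\sigma-1}dr$ is a probability measure on $(0,r_0]$, and $\int r^{-2}d\lambda<\infty$ because $\sigma>2$.

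Finally, put $S(k)=|\sum_je^{ikx_j}|^2\ge0$. Then
\[
\sum_{i,j}\phi_\gamma(x_i-x_j)=\int\hat\phi(k/\gamma)\,S(k)\frac{dk}{(2\pi)^2},\qquad
\int_{[0,1]^2}ds\;\ell^{-2}\sum_zA_z^2=\int|\hat\theta(\ell k)|^2S(k)\frac{dk}{(2\pi)^2}.
\]
With $\ell=r/\gamma$, inequality \eqref{dom} gives \eqref{mix}.

\end{document}
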